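\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title[The canonical polynomial van der Waerden theorem]{A simple proof of the canonical polynomial van der Waerden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_1,\ldots,p_k\in\Z[x]$ be distinct non-zero polynomials vanishing at $0$. Gir\~ao proved that every colouring of $\Z$ contains a monochromatic or rainbow progression $a,a+p_1(d),\ldots,a+p_k(d)$. We give a short proof which needs no density theorem, no estimates and no colour focusing. By a compactness argument, a colouring with no rainbow progression has arbitrarily large monochromatic sets with bounded gaps. One application of the polynomial van der Waerden theorem for finite colourings then finishes the proof.
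\end{abstract}

\maketitle

\section{Introduction}

Many results of arithmetic Ramsey theory say that some pattern must appear in a single colour when the integers are finitely coloured. The model example is van der Waerden's theorem~\cite{vdW}, where the pattern is an arithmetic progression. If infinitely many colours are allowed, then the pattern may instead be \emph{rainbow}, meaning that its terms have pairwise different colours. Erd\H{o}s and Graham~\cite{EG} deduced from Szemer\'edi's theorem that one of these two outcomes always occurs.

\begin{theorem}[Canonical van der Waerden]\label{thm:linear}
For every $k\geq 1$, every colouring of $\Z$ contains a monochromatic or rainbow arithmetic progression with $k+1$ terms.
\end{theorem}

In another direction, Bergelson and Leibman~\cite{BL} extended van der Waerden's theorem to polynomial progressions. Their result has a short elementary proof, due to Walters~\cite{Walters}.

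\begin{theorem}[Polynomial van der Waerden]\label{thm:poly}
Let $p_1,\ldots,p_k\in\Z[x]$ vanish at $0$. For every colouring of $\Z$ with finitely many colours, there are integers $a$ and $d\geq 1$ such that $a,a+p_1(d),\ldots,a+p_k(d)$ all have the same colour.
\end{theorem}

This note gives a new proof of the common generalisation found by Gir\~ao~\cite{Girao}.

\begin{theorem}[Canonical polynomial van der Waerden]\label{thm:main}
Let $p_1,\ldots,p_k\in\Z[x]$ be distinct non-zero polynomials vanishing at $0$. For every colouring of $\Z$, there are integers $a$ and $d\geq 1$ such that the sequence $a,a+p_1(d),\ldots,a+p_k(d)$ is monochromatic or rainbow. Moreover, if $N$ is large enough in terms of $p_1,\ldots,p_k$, then every colouring of $\{1,\ldots,N\}$ contains such a sequence.
\end{theorem}

Zero or repeated polynomials do not change the set $\{a,a+p_1(d),\ldots,a+p_k(d)\}$, so nothing is lost by excluding them.

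We know of two earlier proofs. Gir\~ao's starts from Theorem~\ref{thm:poly} and runs a double induction, by colour focusing, over families of polynomials and vector-valued colourings. The proof of Fox, Wigderson and Zhao~\cite{FWZ} is much shorter, but rests on two substantial results: the polynomial Szemer\'edi theorem~\cite{BL} and Linnik's moment estimate for exponential sums~\cite{Linnik}. It combines them in a Fourier-analytic count of the progressions that are not rainbow.

Our proof is also short, and it quotes only Theorem~\ref{thm:poly}. Every proof must contain that much, since Theorem~\ref{thm:poly} is the case of Theorem~\ref{thm:main} in which the family has been enlarged to give more terms than there are colours. We use it once, at the end. The passage from arbitrary colourings to finite ones is Theorem~\ref{thm:gaps}, which we prove from scratch. As we argue by compactness, we obtain no explicit bound on $N$.

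Several of the ideas are borrowed. Recording which terms of a progression share a colour is the method of the canonical Gallai--Witt theorem~\cite{DGPV,PR}. Minimal systems were brought into Ramsey theory by Furstenberg and Weiss~\cite{FW}, and nilpotent groups of transformations are studied in this setting in~\cite{BLnil}. Lowering a degree by taking differences goes back to Weyl and van der Corput. Lemma~\ref{lem:return} is in the spirit of the inheritance theorems of topological dynamics~\cite{GH,Dai}, and we claim no novelty for it. What appears to be new is to view the colouring through equivalence relations on polynomials, and to choose a related pair whose difference has least positive degree.

\section{Preliminary definitions and notation}\label{sec:prelim}

Fix $k\geq 1$ and $p_1,\ldots,p_k$ as in Theorem~\ref{thm:main}, and put $p_0=0$. A \emph{progression} is a sequence $a+p_0(d),\ldots,a+p_k(d)$ with $a\in\Z$ and $d\geq 1$. A set $S\subseteq\Z$ is \emph{syndetic} if $S+F=\Z$ for some finite set $F$. In that case $cS$ is also syndetic, for every integer $c\neq 0$.

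Suppose that a group $H$ acts by homeomorphisms on a compact metric space. A set is \emph{$H$-minimal} if it is minimal under inclusion among the non-empty closed $H$-invariant sets. We need two standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every non-empty closed $H$-invariant set contains an $H$-minimal set.
\item\label{M2} If an open set $U$ meets an $H$-minimal set $Y$, then finitely many of the sets $\gamma U$, with $\gamma\in H$, cover $Y$.
\end{enumerate}
The first follows from compactness and Zorn's lemma. For the second, $Y\setminus\bigcup_{\gamma\in H}\gamma U$ is a closed invariant proper subset of $Y$, hence empty, and $Y$ is compact.

We now define the group that we shall use. Let $V_m$ be the set of all polynomials in $\Z[x]$ of degree less than $m$, with $V_0=\{0\}$. Fix $n>2\max_i\deg p_i$ and write $V=V_n$. For $0\leq m\leq n$, let $G_m$ be the group of permutations of $V$ of the form
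\begin{equation}\label{eq:gamma}
\gamma\colon f(x)\mapsto f(x+h)+g(x),\qquad h\in\Z,\quad g\in V_m.
\end{equation}
Applying the map with parameters $(h,g)$ and then the one with parameters $(h',g')$ gives the map with parameters $(h+h',\,g(x+h')+g'(x))$. So for $m<n$, the coefficient of $x^m$ in $g$ defines a homomorphism $G_{m+1}\to\Z$ with kernel $G_m$. Writing $G=G_n$, and $\sigma$ for the shift $f(x)\mapsto f(x-1)$, we therefore have
\begin{equation}\label{eq:chain}
\langle\sigma\rangle=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq G_n=G,
\end{equation}
where each group is normal in the next.

The subsets of $V\times V$ form the compact metrisable space $\{0,1\}^{V\times V}$. The group $G$ acts on it by homeomorphisms, through $\gamma R=\{(\gamma f,\gamma f'):(f,f')\in R\}$. Given a colouring $\chi$ of $\Z$, define for each $(a,d)\in\Z^2$ the equivalence relation
\[
R_{a,d}=\{(f,f')\in V\times V:\ \chi(a+f(d))=\chi(a+f'(d))\},
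\]
and let $X$ be the closure of $\{R_{a,d}:(a,d)\in\Z^2\}$. For $\gamma$ as in \eqref{eq:gamma} we have $\gamma^{-1}R_{a,d}=R_{a+g(d),\,d+h}$, so $X$ is $G$-invariant. By the definition of the product topology, the following holds.
\begin{enumerate}[label=(X)]
\item\label{X} For every $R\in X$ and every finite $W\subseteq V$, there is $(a,d)\in\Z^2$ such that $R$ and $R_{a,d}$ agree on $W\times W$.
\end{enumerate}
In particular, every $R\in X$ is an equivalence relation on $V$.

\section{Proof of the canonical van der Waerden theorem}

As motivation, we recall how Theorem~\ref{thm:linear} follows from the Gallai--Witt theorem, in the manner of~\cite{DGPV,PR}. Nothing in this section is used later. The Gallai--Witt theorem says that, for each finite $A\subseteq\Z^2$, every finite colouring of $\Z^2$ has a monochromatic set $z+tA$ with $z\in\Z^2$ and $t\geq 1$.

Suppose that $\chi$ has no rainbow arithmetic progression with $k+1$ terms. Label each $(a,d)\in\Z^2$ by a pair $0\leq i<j\leq k$ with $\chi(a+id)=\chi(a+jd)$. There are then $a$, $d$ and $t\geq 1$ such that the points $(a-rst,\,d+st)$, for $0\leq r,s\leq k$, all have the same label $(i,j)$. Taking $r=i$ holds the $i$th term fixed while the $j$th term moves. Thus the integers $a+jd+s(j-i)t$, for $0\leq s\leq k$, all have colour $\chi(a+id)$, as required.

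Two things change for polynomials. First, holding $a+p_i(d)$ fixed means moving along a curve instead of a line. The group $G$ contains the shears $(a,d)\mapsto(a+g(d),d)$ that straighten these curves. Second, the moving term runs through the values of a polynomial that need not be linear. An extremal choice will force it to be linear.

\section{Proof of Theorem~\ref{thm:main}}

We begin with a lemma that passes from the whole group to the shift. It holds for any group with a chain \eqref{eq:chain} acting on a compact metric space.

\begin{lemma}\label{lem:return}
If an open set $U$ meets a $G$-minimal set $Y$, then there is $y\in Y$ such that $\{h\in\Z:\sigma^h y\in U\}$ is syndetic.
\end{lemma}

\begin{proof}
We find sets $Y=Y_n\supseteq Y_{n-1}\supseteq\cdots\supseteq Y_0$ such that $Y_m$ is $G_m$-minimal and meets $U$. Given $Y_{m+1}$, use \ref{M1} to choose a $G_m$-minimal set $Z\subseteq Y_{m+1}$. By \ref{M2}, there is $\gamma\in G_{m+1}$ such that $\gamma Z$ meets $U$. The set $\gamma Z$ is minimal for $\gamma G_m\gamma^{-1}=G_m$, so we may take $Y_m=\gamma Z$.

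Applying \ref{M2} to $Y_0$ gives a finite $F\subseteq\Z$ with $Y_0\subseteq\bigcup_{e\in F}\sigma^eU$. Take any $y\in Y_0$. For every $z\in\Z$ we have $\sigma^zy\in Y_0$, so $\sigma^{z-e}y\in U$ for some $e\in F$.
\end{proof}

Theorem~\ref{thm:main} will follow from the next statement. For finite colourings, its conclusion is a form of Brown's lemma~\cite{Brown}.

\begin{theorem}\label{thm:gaps}
Let $\chi$ be a colouring of $\Z$ with no rainbow progression. Then there is a syndetic set $T\subseteq\Z$ such that every finite subset of $T$ has a monochromatic translate.
\end{theorem}

\begin{proof}
Let $X$ be the space defined from $\chi$ in Section~\ref{sec:prelim}. By \ref{M1}, it contains a $G$-minimal set $Y$. Consider the set of differences
\[
D=\{f'-f:\ (f,f')\in R\text{ for some }R\in Y\}.
\]

First we check that $D$ contains a non-constant polynomial. Put $q_i(x)=p_i(x^2)\in V$. For every $(a,d)\in\Z^2$, two terms of the sequence $a+q_0(d),\ldots,a+q_k(d)$ have the same colour: it is a progression if $d\neq 0$, and it is constant if $d=0$. By \ref{X}, any $R\in Y$ therefore contains a pair $(q_i,q_j)$ with $i\neq j$. The polynomial $q_j-q_i\in D$ is non-zero and vanishes at $0$, so it is not constant.

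Let $u$ be a non-constant member of $D$ of least degree, and consider the open subset $U=\{R\in X:(0,u)\in R\}$ of $X$. Some relation in $Y$ contains a pair $(f,f+u)$. Translation by $-f$ belongs to $G$ and takes this relation into $U$, so $U$ meets $Y$. By Lemma~\ref{lem:return}, there is $R\in Y$ for which
\[
S=\{h\in\Z:\ \sigma^hR\in U\}=\{h\in\Z:\ (0,u(x+h))\in R\}
\]
is syndetic. Thus
\begin{equation}\label{eq:class}
\text{the polynomials $u(x+h)$, for $h\in S$, all lie in one class of $R$.}
\end{equation}

Take distinct $h,h'\in S$. By \eqref{eq:class}, the polynomial $u(x+h)-u(x+h')$ belongs to $D$, and its degree is exactly $\deg u-1$. By the choice of $u$, it must be constant. Hence $u$ is linear, with leading coefficient $c\neq 0$, say.

Let $T=cS$, which is syndetic. Since $u(x+h)=u(x)+ch$, statement \eqref{eq:class} says that the polynomials $u+t$, for $t\in T$, all lie in one class of $R$. Given a finite $T'\subseteq T$, apply \ref{X} to $W=\{u+t:t\in T'\}$. We obtain $(a,d)$ such that $a+u(d)+T'$ is monochromatic.
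\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a colouring $\chi$ of $\Z$ has no rainbow progression. Let $T$ be given by Theorem~\ref{thm:gaps}, and let $F$ be a finite set with $T+F=\Z$. Label each integer $z$ by some $e\in F$ with $z\in T+e$. By Theorem~\ref{thm:poly}, some $T+e$ contains a progression, and hence so does $T$. This progression has a translate that is monochromatic under $\chi$, and that translate is again a progression.

The finite statement follows in the usual way. If it failed for arbitrarily large $N$ then, after translating, every interval $\{-M,\ldots,M\}$ would have a partition into colour classes with no monochromatic or rainbow progression. Each interval has finitely many partitions, and the property passes to subintervals. K\H{o}nig's lemma would then give such a partition of $\Z$, contradicting the previous paragraph.
\end{proof}

\end{document}
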